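# Short proofs of the finiteness and unfolding theorems for exponential volumes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goncharov and Sun proved that moduli spaces of ideal hyperbolic surfaces have finite exponential volume, and that integrals over them satisfy an unfolding formula. We prove both theorems from three elementary lemmas. We use no Poisson or symplectic structure, no Weil–Petersson volumes and no Birman–Series theorem. The proofs also give a stronger integrability statement and confirm a constant conjectured by Goncharov and Sun.

## 1. Previous work and what is new

The paper [GS] has two main results: finiteness of the exponential volume (Theorem 1.5) and the unfolding formula (Theorem 1.11). I know of no proofs other than the original ones. The sequel [GS2] quotes both theorems. For Chekhov's related weight [Ch2], Huang and Telpukhovskiy [HT] likewise cut along necks and use Mirzakhani's polynomials.

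The proofs in [GS] have three substantial ingredients, and we replace each of them.

| Step | In [GS] | Here |
|---|---|---|
| Cutting the measure along a closed geodesic | Goldman brackets, Chekhov's twist coordinates [Ch1], Wolpert's formula and a determinant comparison | The Jacobian is periodic in the twist and tends to 1 (Lemma 1) |
| Finiteness | Neck recursion, Mirzakhani's polynomiality theorem [Mi] and estimates of crown integrals | A sublevel set of the potential is covered by finitely many boxes (Lemma 2) |
| McShane identity | An appendix extending the Birman–Series theorem to crowned surfaces | The unit tangent bundle has finite volume (Lemma 3) |

No result of [GS] is used. We assume only textbook material: geodesic representatives, the classification of surfaces, shear coordinates [FG], the twist parameter of a gluing, proper discontinuity of the mapping class group, and Liouville measure.

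Beyond the proofs themselves, we obtain three additions to [GS]:

- The weight $e^{-W}$ can be replaced by $(1+W)^{-\varepsilon}$ for any $\varepsilon>0$, with a polynomial bound in the boundary data.
- The unfolding formula holds at every cusp, not only at a cusp that is alone on its crown.
- The constant in [GS, Proposition 2.24] has the value conjectured in the remark following it.

Several ideas are borrowed. Short decompositions go back to Bers [Be], and the collar argument in Lemma 2 is the classical one (see [Pa]). Stopping rays is McShane's idea [Mc], and the identity in Lemma 3 is due to Huang [Hu]. The use of a null limit set comes from Basmajian [Ba]; for McShane-type identities compare [CL]. Unfolding such an identity is Mirzakhani's method [Mi].

## 2. Definitions and statements

### The spaces

Let $S$ be a compact connected oriented surface with nonempty boundary and finitely many marked boundary points, called *cusps*. There may be no cusps. A boundary component with cusps is a *crown*, and the cusps divide it into *boundary intervals*. A boundary component without cusps is a *hole*.

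An *ideal hyperbolic structure* is a finite-area hyperbolic metric with geodesic boundary in which each cusp is an ideal vertex, together with a horocycle at each cusp. We assume that $S$ admits one. It has the following invariants.

- Each hole has a length $l_j\ge0$. Length $0$ means a puncture.
- Each arc $E$ joining cusps has a parameter $K_E=e^{k_E}$, where $-k_E$ is the signed distance along $E$ between the horocycles.
- Each corner between two geodesics at a cusp has a *width*, the length of the horocyclic arc across it. This equals the area that the arc cuts off. The full width at the cusp $p$ is $W_p$, and the *potential* is $W=W_S=\sum_pW_p$.

Let $\mathcal T_S$ be the Teichmüller space of these structures. Fixing the parameters $K=(K_F)$ of the boundary intervals and the lengths $L=(l_j)$ gives $\mathcal T_S(K,L)$. Its quotient by the pure mapping class group $\mathrm{Mod}(S)$ is $\mathcal M_S(K,L)$.

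If $h,h'$ are the widths of the corners of an ideal triangle at the two ends of a side $E$, then
$$K_E=hh'. \tag{1}$$
Indeed, for the triangle $(0,1,\infty)$, the horocycles meet $E=(0,\infty)$ at heights $1/h$ and $h'$.

### The measure

Take an ideal triangulation with vertices at the cusps and holes, allowing self-folded triangles. We read "left" and "right" at a vertex by placing it at $\infty$ in the upper half-plane $\mathbb H$.

Suppose an interior edge $E$ lifts to $(z_2,\infty)$, and the adjacent triangles have third vertices $z_1<z_3$. The *shear* of $E$ is
$$x_E=\log\frac{z_3-z_2}{z_2-z_1}.$$
This is the logarithm of the ratio of the widths to the right and to the left of $E$. For each cusp $p$, let $b_p$ be the logarithm of the width of the leftmost corner at $p$. Edges spiral into each hole in the direction that makes $l_j$ the sum of the shears of the edge ends there.

The functions $(x,b)$ are the logarithms of the cluster coordinates of [GS]. They identify $\mathcal T_S$ with the region $\{l_j\ge0\text{ for all }j\}$ of a real vector space. The rest of that space describes the other directions of spiralling. Put
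$$\mu_S=\prod_E dx_E\prod_p db_p .$$
A flip of $E$ negates $x_E$ and adds functions of $x_E$ to the other coordinates. So $\mu_S$ is independent of the triangulation and is $\mathrm{Mod}(S)$-invariant.

The $k_F$ and $l_j$ are independent linear functions of $(x,b)$. The equation $\mu_S=\mu_S(K,L)\prod dk_F\prod dl_j$ therefore defines a measure $\mu_S(K,L)$ on each $\mathcal T_S(K,L)$. Let $t(S)=\mathrm{Area}/\pi$ be the number of triangles, and set
$$\Omega_S=2^{t(S)}\mu_S(K,L),\qquad \mathbb E_S=e^{-W}\Omega_S .$$
For disconnected surfaces we take product measures.

Three *elementary* surfaces have $\mathcal T_S(K,L)$ equal to a point: the triangle, the pair of pants, and the *trouser leg*, which is an annulus with one cusp and one hole. A leg is a single self-folded triangle with shear $l$. By (1), its two corners have widths
$$q_\pm=K^{1/2}e^{\pm l/2},\qquad\text{so}\qquad W_{\rm leg}=q_-+q_+ . \tag{2}$$
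For each elementary surface the map $(x,b)\mapsto(k,l)$ has determinant $\pm2$, so $\mu_S(K,L)=\frac12$. Thus $\Omega_S=1$ for the triangle and the leg.

### The theorems

**Theorem A (finiteness).** *Let $d=\dim\mathcal M_S(K,L)$ and $R_0=\max\{1,|k_F|,l_j\}$. There is a constant $C$, depending only on $S$, such that*
$$\Omega_S\{X\in\mathcal M_S(K,L):W(X)\le e^R\}\le CR^d\qquad\text{for all }R\ge R_0 .$$
*Hence $\int_{\mathcal M_S(K,L)}(1+W)^{-\varepsilon}\,\Omega_S\le C_{S,\varepsilon}R_0^d$ for every $\varepsilon>0$. In particular, the exponential volume $\int_{\mathcal M_S(K,L)}\mathbb E_S$ is finite.*

Fix a cusp $p$. A *piece* $\zeta$ at $p$ is an isotopy class of one of the following:

- an embedded ideal triangle with a distinguished corner at $p$, whose opposite side is a boundary interval;
- an embedded trouser leg, bounded by an arc from $p$ to $p$ and a homotopically nontrivial loop.

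We realise pieces with geodesic sides. By the classification of surfaces, they form finitely many $\mathrm{Mod}(S)$-orbits $[\zeta]$. Define
$$
\mathcal R_\zeta=\begin{cases}
(K_aK_b/K_c)^{1/2}&\text{for a triangle with sides $a,b$ at the corner and opposite side $c$,}\\
q_-+q_+&\text{for a leg whose loop is a hole,}\\
2q_-&\text{for a leg whose loop is interior.}
\end{cases}
$$
Here $q_\pm$ are given by (2) for that leg. Let $\mathrm{vol}_\zeta$ be the product of the $dk_E$ over the arcs $E\subset\partial\zeta$ that are interior to $S$. If $\zeta$ has an interior loop, with length $l$ and twist $\theta$, include also the factor $dl\,d\theta$.

**Theorem B (unfolding).** *Let $f$ be a measurable function on $\mathcal M_S(K,L)$ that is nonnegative or integrable against $W_p\mathbb E_S$. Then*
$$
\int_{\mathcal M_S(K,L)}f\,W_p\,\mathbb E_S=\sum_{[\zeta]}\int_{\mathcal T_S(K,L)/\mathrm{Stab}\,\zeta}f\,\mathcal R_\zeta\,e^{-W_\zeta}\,\mathbb E_{S-\zeta}\,\mathrm{vol}_\zeta .
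$$

By Theorem A, every bounded measurable $f$ qualifies. Theorem B is [GS, Theorem 1.11], with two differences of bookkeeping.

*Normalisation.* In [GS] the factor in front of $\mu_S$ is $2^{\pi_0(S)}$, where $\pi_0$ counts components. This makes no difference to Theorem A. However, their unfolding formula needs the constant for cutting along an arc to be $1$, and with that factor this fails for separating arcs. For a quadrilateral with diagonal $E$ one gets $\frac12dk_E$, rather than the stated $dk_E$. The factor $2^{t(S)}$ corrects this. To keep $2^{\pi_0}$ throughout, multiply the term of $\zeta$ by $2^{-\pi_0(S-\zeta)}$.

*One-holed tori.* If the loop of $\zeta$ cuts off a one-holed torus, then $\mathrm{Stab}\,\zeta$ contains a half twist. It fixes $\mathcal T_{S-\zeta}$ pointwise and shifts $\theta$ by $l/2$. In [GS], $\theta$ runs over a full period $l$ and the kernel is halved, which gives the same integral.

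## 3. Cutting

Let $S'$ be obtained by cutting $S$ along an interior simple geodesic, which is either an arc $E$ joining cusps or a closed curve $\gamma$. A structure on $S$ is the same as a structure on $S'$ whose two new boundary parameters agree, together with a twist $\theta\in\mathbb R$ in the closed case. Widths and areas add, so $W_S=W_{S'}$ and $t(S)=t(S')$.

**Lemma 1.** *In the two cases respectively,*
$$\text{(a)}\quad\mu_S(K,L)=\mu_{S'}(K,K_E,K_E,L)\,dk_E,\qquad\quad \text{(b)}\quad\mu_S(K,L)=\mu_{S'}(K,L,l,l)\,dl\,d\theta .$$
*The same formulas therefore hold for $\Omega$ and for $\mathbb E$.*

**Proof of (a).** Triangulate $S$ with $E$ as an edge. Cutting removes the coordinate $x_E$. It creates two new $b$-coordinates, the log widths of the corners just to the right of the two ends of $E$.

On $\mathcal T_{S'}$, let $y_i$ be the logarithm of the ratio of the widths to the right and to the left of the $i$-th end of $E$. Going from left to right across a cusp of $S$, each log width is the previous one plus a shear or a $y_i$. So replacing the two new $b$-coordinates by $y_1,y_2$ is a unitriangular change of variables.

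Let $k',k''$ belong to the two copies of $E$. Each side of $E$ is on the right at one end and on the left at the other, so (1) gives $k'-k''=\pm(y_1-y_2)$. Gluing identifies the hyperplane $y_1=y_2$ with $\mathcal T_S$, with $x_E=y_1$. Along this hyperplane we thus have $\mu_{S'}=\mu_S\,d(k'-k'')$. Since $dk'\,dk''=dk'\,d(k'-k'')$ as measures, (a) follows.

**Proof of (b).** Name the new holes $\gamma',\gamma''$ so that the component containing $\gamma''$ also contains a cusp or hole $v$ of $S$. Choose a triangulation $\Delta'$ of $S'$ in which $\gamma''$ lies inside a self-folded triangle $T$ based at $v$. Call the outer edge of $T$ $a$, and its inner edge $e_0$.

The shear of $e_0$ is the length of $\gamma''$. Let $y$ denote all the other coordinates of $\Delta'$. They determine the length $l$ of $\gamma'$. So $(y,\theta)$ are coordinates on $\mathcal T_S$, and (b) says that $\mu_S=dy\,d\theta$.

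Write $\mu_S=J(y,\theta)\,dy\,d\theta$. The Dehn twist about $\gamma$ preserves $\mu_S$, so
$$J(y,\theta+l)=J(y,\theta).$$
A periodic function with a limit is constant. **It therefore suffices to show that $J\to1$ as $\theta\to+\infty$.** Since $\log W_p-b_p$ is a function of the shears, we may use $\log W_p$ in place of $b_p$. These coordinates agree on $S$ and $S'$, so only the shears matter.

*A triangulation $\Delta$ of $S$.* Choose an end at $\gamma'$ of some edge $e$ of $\Delta'$. Replace $e$ by two parallel copies $e_1,e_2$, and delete $e_0$. Prolong all edge ends at $\gamma'$ through the annulus $T$ to $v$, without crossings, so that the chosen ends of $e_1$ and $e_2$ are the two outermost ones. The triangles of $\Delta$ are then:

- the triangles of $\Delta'$ other than $T$, with their corners at $\gamma'$ moved to $v$;
- one new triangle, with sides $a,e_1,e_2$.

*The shears $x$ of $\Delta$.* Put $u=e^{-\theta}$. Call a function *regular* if it is smooth in $(y,u)$ up to and including $u=0$. Write $O(u)$ for $u$ times a regular function. The derivatives of such a term in $y$ and $\theta$ are again $O(u)$.

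The lifts of $\gamma$ divide the universal cover into regions whose shapes depend only on $y$. Normalise one lift to be $(0,\infty)$, with its $\gamma'$-side on the right, and hold the region on the right fixed. The edges of $\Delta'$ spiral to $\infty$ on the right and to $0$ on the left. Twisting multiplies the region on the left by $e^\theta$. So the adjacent lifts of $T$ are the triangles $(0,v_n,v_{n+1})$, where
$$v_n=-c\,e^{nl}/u,\qquad c=c(y)>0 .$$

Moving a corner from $\gamma'$ to $v$ replaces the vertex $\infty$ by some $v_n$, with $n$ fixed. This displaces it by $O(u)$ on the circle $\partial\mathbb H$, and the same holds at every lift of $\gamma'$ bounding the region. Shears are logarithms of cross-ratios of vertices, so
$$x_E=y_E+O(u)\qquad\text{for }E\ne a,e_1,e_2. \tag{3}$$

After reindexing, the new triangle lifts to $(w,v_0,v_1)$. Here $w$ is regular, and at $u=0$ it is the positive endpoint of a lift $(w,\infty)$ of $e$. To see this triangle from the region on the left, multiply by $u$. Then $w$ becomes $uw$, which is within $O(u)$ of the vertex $0$ of $T$. So (3) also holds for $a$, if $a$ is interior.

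Finally apply $z\mapsto1/(w-z)$. The new triangle and its neighbours across $e_1,e_2$ now share the vertex $\infty$. Their other vertices $z_1<z_2<z_3<z_4$ are regular, and
$$z_3-z_2=\frac u{c+uw}-\frac u{ce^l+uw}$$
is $u$ times a positive regular function. At $u=0$ the two neighbours become the triangles of $\Delta'$ adjacent to $e$. Labelling so that $e_2=(z_3,\infty)$, we get, for some smooth function $\varphi$,
$$
x_{e_1}+x_{e_2}=\log\frac{z_4-z_3}{z_2-z_1}=y_e+O(u),\qquad
x_{e_2}=\log\frac{z_4-z_3}{z_3-z_2}=\theta+\varphi(y)+O(u). \tag{4}
$$

By (3) and (4), the Jacobian matrix of $(y,\theta)\mapsto\big((x_E)_{E\ne e_1,e_2},\,x_{e_1}+x_{e_2},\,x_{e_2}\big)$ tends to a unitriangular matrix. Hence $J\to1$, and so $J\equiv1$. The computation is valid for all real $y$ with $l>0$, so it includes the fibres on which some $l_j=0$. ∎

For the normalisation $2^{\pi_0}\mu$ of [GS], part (b) gives the constant $c_{S,\gamma}=2^{\pi_0(S)-\pi_0(S')}$, as they conjectured.

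## 4. Finiteness

For $R\ge1$, call a structure *$R$-bounded* if $W\le e^R$, $|k_F|\le R$ for every boundary interval, and $l_j\le R$ for every hole.

**Lemma 2.** *Let $X$ be connected, $R$-bounded and not elementary, with area $A$. Then $X$ contains an interior simple arc $E$ joining cusps with $|k_E|\le4R$, or an interior simple closed geodesic of length at most $3R+A$.*

**Proof.** *Case 1: some crown has at least two cusps.* Two consecutive boundary intervals $F,F'$ span a triangle. Its third side $E$ is interior, because $X$ is not a triangle. Its corner widths $h_1,h_2,h_3$ are at most $e^R$. Taking $h_1$ opposite $E$, formula (1) gives
$$e^{-4R}\le K_FK_{F'}/h_1^2=K_E=h_2h_3\le e^{2R}.$$

*Case 2: some crown has exactly one cusp.* Let $F$ be its boundary interval. The closed geodesic parallel to the crown cuts off a leg, and it is interior because $X$ is not a leg. By (2), its length $l$ satisfies $K_F^{1/2}e^{l/2}\le e^R$. Hence $l\le3R$.

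*Case 3: there are no cusps.* Grow a collar around a hole $\beta$ until its boundary curve $\sigma$ first touches itself or another boundary geodesic $\beta'$. This happens because the area is finite. If $\beta$ has length $l>0$ and the collar has depth $r$, its area is $l\sinh r$, so
$$\mathrm{length}(\sigma)=l\cosh r\le l+l\sinh r\le R+A.$$
If $\beta$ is a puncture, use a horoball neighbourhood, whose boundary length equals its area.

The perpendicular to $\sigma$ through the point of contact is an essential simple arc from $\beta$ to $\beta$ or to $\beta'$. A neighbourhood of this arc and the holes it meets is a pair of pants. In the first case its new boundary curves are homotopic to the two loops into which the contact divides $\sigma$. In the second case its new boundary curve is homotopic to $\sigma$ followed by $\beta'$. These curves are homotopically nontrivial and have representatives of length at most $2R+A$. Since $X$ is not a pair of pants, one of them is not parallel to a hole. ∎

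**Proof of Theorem A.** Let $R\ge R_0$ and $W(X)\le e^R$, so that $X$ is $R$-bounded. Cutting as in Lemma 2 gives a $(4+A)R$-bounded surface and lowers the dimension by $1$ or $2$. Repeat on non-elementary components. After at most $d$ cuts, $X$ is decomposed into elementary surfaces by arcs $E$ and curves $\gamma$ satisfying
$$|k_E|\le MR,\qquad l_\gamma\le MR,\qquad\text{where }M=(4+A)^d .$$

Up to $\mathrm{Mod}(S)$ there are finitely many such decompositions. For each of them, Lemma 1 shows that the $d$ functions $(k_E,l_\gamma,\theta_\gamma)$ are coordinates on $\mathcal T_S(K,L)$ in which $\Omega_S$ is Lebesgue measure times a constant independent of $K,L$. Dehn twists, applied starting from the last cut, bring each $\theta_\gamma$ into $[0,l_\gamma]$.

So the set $\{W\le e^R\}\subset\mathcal M_S(K,L)$ is covered by the images of a fixed number of boxes with sides at most $2MR$. Its measure is therefore at most $CR^d$.

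For $n\ge1$, we have $W>e^n$ on the set $\{e^{R_0+n-1}<W\le e^{R_0+n}\}$. Hence
$$\int(1+W)^{-\varepsilon}\,\Omega_S\le C\sum_{n\ge0}e^{-\varepsilon n}(R_0+n)^d\le C_{S,\varepsilon}R_0^d .$$
Finally, $e^{-W}\le(1+W)^{-1}$. ∎

## 5. Unfolding

**Lemma 3.** *For every ideal hyperbolic structure $X$ and every cusp $p$, we have $W_p=\sum_\zeta\mathcal R_\zeta$, where the sum is over all pieces at $p$.*

**Proof.** The universal cover $\tilde X$ is a closed convex subset of $\mathbb H$. Put a lift of $p$ at $\infty$, with its horocycle at height $1$ and its two sides on $\operatorname{Re}z=0$ and $\operatorname{Re}z=W_p$. No nontrivial deck transformation fixes $\infty$ or preserves one of these sides.

For $0<s<W_p$, let $\rho_s$ be the vertical geodesic from $\infty$ down to $s$. Follow its projection to $X$, and *stop* when it first meets itself or $\partial X$. We show that almost every ray stops, and that the rays which stop are partitioned into sets $I_\zeta$ of length $\mathcal R_\zeta$.

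*Step 1: almost every ray stops.* Let $N=\{s:\rho_s\subset\tilde X\}$. For $r<0$ and $s\in N$, the geodesic from $r$ to $s$ enters $\tilde X$ through the side $\operatorname{Re}z=0$. By convexity it never leaves.

The unit tangent vectors of these geodesics inside $\tilde X$ inject into $T^1X$, because a deck transformation taking one to another must preserve the side of entry. Up to a constant, their Liouville measure is
$$\int_{-\infty}^0\int_N\int_0^\infty\frac{dt\,ds\,dr}{(s-r)^2}.$$
This is infinite unless $N$ is null. Since $T^1X$ has finite volume, $N$ is null.

*Step 2: the sets $I_\zeta$.* If $\zeta$ is a triangle, let $I_\zeta$ be the open interval of rays in its distinguished corner. It has length $\mathcal R_\zeta$ by (1). These rays cross $\zeta$ and stop on the opposite side.

If $\zeta$ is a leg, translate so that its corner is the interval $(0,w)$, where $w=q_-+q_+$. Its lift $H$ is the closed convex hull of the points $g^n\infty$, where $g$ represents the loop, $g(0)=\infty$ and $g(\infty)=w$. The image under $g$ of the horocycle at $\infty$ has diameter $K$, the parameter of the arc of $\zeta$. Thus
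$$g(z)=w-K/z,\qquad z-g(z)=(z-q_-)(z-q_+)/z .$$
The geodesic $g\rho_s$ joins $w$ to $g(s)$. It crosses $\rho_s$ exactly when $(s-w)(s-g(s))<0$. Therefore
$$\rho_s\text{ crosses }g\rho_s\iff s\in(0,q_-)\cup(q_+,w). \tag{5}$$

Such a crossing lies in the interior of $H$. Indeed, $\rho_s$ can then leave $H$ only into the closed half-plane $U$ behind some side $(g^n\infty,g^{n+1}\infty)$. In that case $g\rho_s$ leaves into $gU$, which is disjoint from $U$. So the rays in (5) stop by meeting themselves inside $\zeta$. The loop they form is simple and essential in an annulus, so it represents $g^{\pm1}$.

A ray with $s\in(q_-,q_+)$ stays in $H$ until it reaches the axis of $g$. It does not meet itself on the way, since its first loop would again represent $g^{\pm1}$, contrary to (5). So if the loop of $\zeta$ is a hole, this ray stops on it.

Let $I_\zeta=(0,q_-)\cup(q_+,w)$, together with $(q_-,q_+)$ if the loop is a hole. Its length is $\mathcal R_\zeta$.

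In every case, a stopped ray in $I_\zeta$ determines either the opposite side of the lifted triangle or the pair $g^{\pm1}$. It thus determines $\zeta$, so the sets $I_\zeta$ are disjoint.

*Step 3: every ray that stops lies in some $I_\zeta$.* Let $G\subset X$ be the stopped ray, together with the boundary geodesic on which it stops, if any. Let $\tilde G$ be the component of its preimage that contains the top of $\rho_s$.

If the ray stops on a boundary interval, $\tilde G$ is a tripod with three ideal endpoints. Otherwise $G$ is a loop with a tail, and the loop is essential because it is a geodesic loop. Then the stabiliser of $\tilde G$ is an infinite cyclic group $\langle g\rangle$, and the tails of $\tilde G$ end at the points $g^n\infty$. In either case, let $H$ be the closed convex hull of these endpoints.

Distinct translates of $\tilde G$ are disjoint. So no two endpoints of one translate separate two endpoints of another. The corresponding translates of $H$ therefore have disjoint interiors; they cannot be the same triangle, since the deck group is torsion-free. Also, the two vertical sides of a triangle $H$ are not glued to each other, since that would require a deck transformation fixing $\infty$.

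Hence $H$ projects to a piece $\zeta$. According to how the ray stops, $\rho_s$ crosses the side of $H$ opposite $\infty$, or the lift of a hole that is the axis of $g$, or $g\rho_s$. In each case $s\in I_\zeta$ by Step 2. ∎

**Proof of Theorem B.** By linearity we may assume $f\ge0$. The group $\mathrm{Mod}(S)$ preserves $\mathbb E_S$. It acts freely on $\mathcal T_S(K,L)$, because an orientation-preserving isometry fixing the cusp $p$ is the identity. Let $D$ be a measurable fundamental domain.

We have $\mathcal R_{\phi\zeta}(\phi X)=\mathcal R_\zeta(X)$ for $\phi\in\mathrm{Mod}(S)$. Lemma 3 and monotone convergence give
$$
\int_DfW_p\,\mathbb E_S
=\sum_{[\zeta]}\ \sum_{\phi\in\mathrm{Mod}(S)/\mathrm{Stab}\,\zeta}\ \int_{\phi^{-1}D}f\,\mathcal R_\zeta\,\mathbb E_S
=\sum_{[\zeta]}\int_{\mathcal T_S(K,L)/\mathrm{Stab}\,\zeta}f\,\mathcal R_\zeta\,\mathbb E_S .
$$
The second equality holds because, as $\phi$ runs over coset representatives, the sets $\phi^{-1}D$ form a fundamental domain for $\mathrm{Stab}\,\zeta$.

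Now apply Lemma 1 to each side of $\zeta$ that is interior to $S$. Since $\Omega_\zeta=1$, this gives $\mathbb E_S=e^{-W_\zeta}\,\mathbb E_{S-\zeta}\,\mathrm{vol}_\zeta$. ∎
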